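\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\naturals}{{\mathbb N}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Edir}{E^{\mathrm{dir}}}
\newcommand{\mec}[1]{{\mathbf #1}}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\VLG}{VLG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NonAlon}{NonAlon}

\begin{document}

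\title[A Short Proof of the Relativized Alon Conjecture]
{A Short Proof of the Relativized Alon Conjecture for Regular Base Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 68R10}

\begin{abstract}
Friedman and Kohler proved that in any {\em algebraic} model of random
covering maps of degree $n$ to a fixed $d$-regular graph, a new adjacency
eigenvalue exceeds $2(d-1)^{1/2}+\epsilon$ in absolute value with probability
$O(1/n)$. Their proof occupies five articles.

In this article we give a short, self-contained proof for all algebraic
models. We apply the trace method, with an expansion of one fixed order, to
the partial sums of the binomial series for a ramp function. The coefficients
of the expansion stay bounded because the relevant singularities of their
generating functions are algebraic numbers, whereas the corner of the ramp can
be placed at a transcendental number. For the usual models even this step can
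be replaced by half a page of Lagrange interpolation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this article is a simple proof of the first main theorem of
Friedman and Kohler \cite[Theorem~3.1]{fk5}, which settles, for regular base
graphs, the relativization \cite{friedman_relative} of Alon's Second
Eigenvalue Conjecture. The theorem concerns a random covering map of degree
$n$ to a fixed $d$-regular graph, drawn from any {\em algebraic} model. It
says that a {\em non-Alon} eigenvalue, i.e., a new eigenvalue of absolute
value greater than $2(d-1)^{1/2}+\epsilon$, exists with probability $O(1/n)$.
We prove this for all algebraic models, and we get the same bound for the
expected number of non-Alon eigenvalues.

The proof in \cite{fk14,fk1234,fk5} develops the trace method of
\cite{broder,friedman91,friedman_alon}. Its main obstacle is that a small
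dense subgraph, or {\em tangle}, creates an eigenvalue whose high powers
dominate the expected trace. One removes tangles by certified traces and
inclusion-exclusion, and then applies a Sidestepping Theorem. Bordenave
\cite{bordenave} and Bordenave-Collins \cite{bordenave_collins} gave other
proofs for uniformly random covers, which also remove tangles. Parraud
\cite{parraud} has recently treated uniform permutations by finding explicit
formulas for all coefficients of the $1/n$ expansion, and located the outlying
eigenvalues in terms of the spectra of certain infinite graphs.

The simplest earlier proof that we know is the {\em polynomial method} of
Chen, Garza-Vargas, Tropp, and van Handel \cite{cgtv}, for the permutation
model. They observed that tangles do no harm to a test function that is
bounded on $[-d,d]$. To exploit this they (1) write expected traces as
rational functions of $1/n$ with controlled degrees and denominators,
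(2) apply the inequalities of A.~and V.~Markov, (3) pass from polynomials to
smooth functions by Chebyshev expansions, and (4) bound the support of a
Schwartz distribution. This does not cover all algebraic models, whose
definition provides no rationality. Nor does the definition say how the error
depends on the order of the expansion, which is what the variant in
\cite{mpvh} uses.

We keep the bounded test functions of \cite{cgtv} and use none of
(1)--(4). In rough terms our proof runs as follows. We take one explicit
sequence of polynomials, $f_L$, that decrease on $[-d,d]$ to a multiple of
$\max(\lambda^2-\lambda_0^2,0)$, where $\lambda_0$ is just above
$2(d-1)^{1/2}$. For $L$ proportional to $\log n$ and $r$ a large constant, a
crude count of walks gives
$$
\EE\Bigl[\sum_{\lambda\ \mathrm{new}} f_L(\lambda)\Bigr]
=\nu_1(f_L)/n+\cdots+\nu_{r-1}(f_L)/n^{r-1}+O(1/n),
$$
where the $\nu_i$ are linear functionals independent of $n$. Each $\nu_i$ is a
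contour integral. We show that if $\lambda_0$ is transcendental then, once
finitely many poles are cancelled, the contour can be moved into a region
where the $f_L$ are uniformly bounded. This proves the theorem. If the set of
degrees $n$ has no large gaps, as in all the basic models of \cite{fk5}, then
one can instead just evaluate the expansion at $r$ smaller values of $n$.

Several ingredients come from earlier work. The expansion of expected traces,
the grouping of walks by homotopy type, and the special role of edges
traversed only once are from \cite{broder,friedman91}; wordings and types are
from \cite{fk1234}. Generating functions of the coefficients were studied
formally in \cite{friedman_zeta}. Letting edge lengths tend to infinity, and
cancelling unwanted exponentials with a fixed polynomial, are devices of
\cite{friedman_alon}. The $f_L$ come from Lebesgue's proof of the Weierstrass
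theorem \cite{lebesgue}. Our interpolation argument is a fixed-degree form of
the polynomial method. Huang \cite{huang}, working on random surfaces, has
already combined that method with test polynomials of logarithmic degree, and
used positivity to bound the first coefficient. What appears to be new is the
Continuation Lemma below, its use at a transcendental point, and the
observation that an expansion of one fixed order, with unspecified constants,
suffices for bounded test functions.

Sections~\ref{se_defs} and~\ref{se_results} give the definitions and
statements. Section~\ref{se_trace} derives the expansion and introduces the
$f_L$. Section~\ref{se_continuation} proves the Continuation Lemma, and
Section~\ref{se_proof} deduces the main theorem. Section~\ref{se_shortcut},
which is independent of Sections~\ref{se_continuation} and~\ref{se_proof},
gives the interpolation argument.

\section{Review of the Main Definitions}
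\label{se_defs}

In this section we recall the part of the terminology of \cite{fk5} that we
need.

\subsection{Graphs and Walks}

A {\em graph}, $G$, consists of finite sets $V_G,\Edir_G$ of vertices and
directed edges, tail and head maps $t,h\colon\Edir_G\to V_G$, and an
involution $\iota$ of $\Edir_G$ with $t\iota=h$. The orbits of $\iota$ form
the set $E_G$ of {\em edges}, and its fixed points are the {\em half-loops}.
The degree of $v$ is the number of directed edges with tail $v$, and $G$ is
{\em pruned} if all degrees are at least two. The {\em order}
$\ord(G)=\#E_G-\#V_G$ satisfies
\begin{equation}\label{eq_order}
2\ord(G)=\sum_{v\in V_G}\bigl(\deg(v)-2\bigr)+\#\{\text{half-loops}\}.
\end{equation}
Hence a connected, pruned graph has positive order unless it is a cycle.

We write $A_G$ for the adjacency matrix. The {\em Hashimoto matrix}, $H_G$, is
indexed on $\Edir_G$; its $(e,e')$ entry is $1$ if $he=te'$ and
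$e'\ne\iota e$, and is $0$ otherwise. A walk $e_1\ldots e_k$ is
{\em non-backtracking} if $H_G(e_j,e_{j+1})=1$ for all $j<k$, and is
{\em strictly non-backtracking closed (SNBC)} if also $H_G(e_k,e_1)=1$. Thus
$\Trace(H_G^k)$ counts the SNBC walks of length $k$. The subgraph visited by
such a walk is connected and pruned.

\subsection{Covering Maps and Models}

Fix a $d$-regular graph $B$, and set
$$
q=d-1 .
$$
A {\em $B$-graph} is a graph, $S$, with a morphism to $B$. It is
{\em \'etale} (respectively, a {\em cover}) if the directed edges leaving each
vertex map injectively (respectively, bijectively) to those leaving its image.
A cover has {\em degree $n$} if $n$ vertices lie over each vertex of $B$. We
write $\inj(S,G)$ for the number of injective morphisms of $B$-graphs
$S\to G$. Subgraphs of covers are \'etale.

The {\em new eigenvalues} of a cover $G$ are those of $A_G$, with multiplicity,
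after those of $A_B$ are removed; they lie in $[-d,d]$. We write
$\NonAlon_B(G;\epsilon)$ for the number of them whose absolute value exceeds
$\|A_{\widehat B}\|_2+\epsilon$, where $\widehat B$ is the universal cover. If
$d\le2$ then $\|A_{\widehat B}\|_2=d$ and this number is zero. So we assume
from now on that $d\ge3$, in which case $\|A_{\widehat B}\|_2=2q^{1/2}<d$.

A {\em model} $\{\cC_n(B)\}_{n\in N}$ gives a random cover, $G$, of degree $n$
for each $n$ in an infinite set $N\subset\naturals$. The letter $n$ always
denotes an element of $N$, and $\EE$ is the expected value over
$G\in\cC_n(B)$.

\subsection{Algebraic Models}

Let $T$ be a graph, and orient each of its edges. A {\em wording}, $W$, of $T$
assigns to each edge $e$ a non-backtracking walk $W(e)$ in $B$ of positive
length, viewed as a word over the alphabet $\Edir_B$. We require that the ends
of these walks agree at each vertex of $T$, and that each half-loop be assigned
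a single half-loop. Subdividing each $e$ so that it spells $W(e)$ gives a
$B$-graph, $\VLG(T,W)$. A {\em type} is a set of wordings of the form
$\prod_{e\in E_T}\cR(e)$, where each $\cR(e)$ is a regular language.

A function $g(k)$ is {\em of growth $\beta$} if $g(k)=O((\beta+\eta)^k)$ for
all $\eta>0$. An {\em algebraic} model comes with real numbers
$c_0(S),c_1(S),\ldots$ for each connected, pruned $B$-graph $S$, where
$c_i(S)=0$ for $i<\ord(S)$, such that the following hold.
\begin{enumerate}
\item[(A1)] For each $r\in\naturals$ there is a $g$ of growth $q$ such that,
for $k\le n/4$, the expected number of SNBC walks of length $k$ in $G$ that
visit a subgraph of order at least $r$ is at most $g(k)/n^r$.
\item[(A2)] For each $r\in\naturals$ there are a constant $C$ and a $g$ of
growth $1$ such that if $\ord(S)<r$ and $\#E_S\le n^{1/2}/C$, then
$$
\Bigl|\EE[\inj(S,G)]-\sum_{i=0}^{r-1}c_i(S)/n^i\Bigr|\le g(\#E_S)/n^r .
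$$
\item[(A3)] If $S$ is an \'etale cycle then $c_0(S)\in\{0,1\}$. The number of
isomorphism classes of \'etale cycles of length $k$ with $c_0(S)=0$ is of
growth $q^{1/2}$.
\item[(A4)] The wordings of each connected, pruned graph $T$ can be
partitioned into finitely many types, on each of which every $c_i(\VLG(T,W))$
is a polynomial in the letter counts of the words $W(e)$.\footnote{The
variables in \cite{fk5} are the numbers, $a(e)$, of directed edges over each
$e\in\Edir_B$, and these are sums of letter counts. Admitting the number of
vertices over each $v\in V_B$ as a further variable changes nothing. This
number is $\frac12\sum_{te=v}a(e)+\sum_{v'}(1-\deg(v')/2)$, where $v'$ ranges
over the vertices of $T$ above $v$. The last sum is constant on a type, since
a vertex of degree at least three meets two edges, whose words vary
independently.}
\end{enumerate}
These conditions are contained in the definition in \cite[Section~2]{fk5}, if
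one sets $c_i(S)=0$ for those $S$ that do not occur in the model. We use no
other part of that definition. Note that (A2) forces $c_i(S)=0$ when $S$ is
not \'etale.

\section{Main Results}
\label{se_results}

Our main result is Theorem~3.1 of \cite{fk5}, with the expected number of
non-Alon eigenvalues inserted.

\begin{theorem}\label{th_main}
For every algebraic model $\{\cC_n(B)\}_{n\in N}$ over a $d$-regular graph $B$,
and every $\epsilon>0$, there is a $C$ such that for all $n\in N$,
$$
\Prob\bigl[\NonAlon_B(G;\epsilon)>0\bigr]\le
\EE\bigl[\NonAlon_B(G;\epsilon)\bigr]\le C/n .
$$
\end{theorem}

The first inequality is clear, and it suffices to prove the second for large
$n$.

\begin{definition}
We say that $N$ has {\em no large gaps} if for some $\kappa>1$, $N$ meets
$[x,\kappa x]$ for all $x\ge1$.
\end{definition}

This holds for all the basic models of \cite{fk5}, where $N$ consists of all,
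all even, or all odd natural numbers. In this case there is a still shorter
proof, with one hypothesis fewer.

\begin{theorem}\label{th_no_gaps}
If $N$ has no large gaps, then the conclusion of Theorem~\ref{th_main} holds
for every model that satisfies {\rm(A1)--(A3)}.
\end{theorem}

We do not treat the second theorem of \cite{fk5}, on the tangle power and
algebraic power of a model. Like \cite{fk5}, and unlike \cite{cgtv}, we do not
estimate $C$ in terms of $\epsilon$.

In what follows, constants may depend on the model, on $\epsilon$, and on the
parameters called $r,\rho,R$. They never depend on $n$, $k$, $L$, or the
polynomial $f$.

\section{The Expected Trace of a Polynomial}
\label{se_trace}

In this section we use (A1)--(A3) to expand
$$
\Lambda_n(f)=\EE\Bigl[\sum_{\lambda\ \mathrm{new}}f(\lambda)\Bigr]
$$
for a polynomial $f$, and then we choose $f$.

\subsection{Ihara's Determinantal Formula}

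The next lemma is standard \cite{bass,kotani_sunada}; we give the proof since
our graphs may have half-loops.

\begin{lemma}\label{le_ihara}
Let $S$ be a graph whose degrees are at most $d$.
\begin{enumerate}
\item Any eigenvalue $\mu$ of $H_S$ with $|\mu|>q^{1/2}$ lies in $[-q,q]$.
\item If $S$ is $d$-regular, then
$\Trace(H_S^k)=\sum_\lambda(\mu_+^k+\mu_-^k)+O(\#V_S)$, where $\lambda$ ranges
over the eigenvalues of $A_S$ and $\mu_\pm$ are the roots of
$\mu^2-\lambda\mu+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\iota$ as a permutation matrix, and let $P$ be the $\Edir_S\times V_S$
matrix whose $(e,v)$ entry is $1$ if $te=v$ and $0$ otherwise. Then
$H_S=\iota PP^{\rm T}-\iota$ and $A_S=P^{\rm T}\iota P$, and $D=P^{\rm T}P$ is
the diagonal matrix of degrees. From
$(I+z\iota)^{-1}\iota=(\iota-zI)/(1-z^2)$ and $\det(I-XY)=\det(I-YX)$ we get
$$
\det(I-zH_S)=\det(I+z\iota)\,(1-z^2)^{-\#V_S}
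\det\bigl(I-zA_S+z^2(D-I)\bigr).
$$
Since $\det(I+z\iota)$ is a product of $\#\Edir_S$ factors $1\pm z$, this
gives (2). For $\mu$ as in (1), it gives a unit vector $\psi$ in the kernel of
$\mu^2I-\mu A_S+D-I$, and hence
$$
\mu^2-(A_S\psi,\psi)\mu+\bigl((D-I)\psi,\psi\bigr)=0 .
$$
This is a real quadratic equation with constant term at most $q$, so a
non-real root would have $|\mu|^2\le q$. Finally, $|\mu|\le q$ because the row
sums of $H_S$ are at most $q$.
\end{proof}

\subsection{The Expansion}

A {\em pattern} of length $k$ is an isomorphism class of pairs $(S,w)$, where
$S$ is an \'etale $B$-graph and $w$ is an SNBC walk of length $k$ that visits
all of $S$. Let $u_i(k)$ be the sum of $c_i(S)$ over the patterns of length
$k$. For a polynomial $f$, define $\hat f(k)$, $\|f\|_\rho$, and $\nu_i(f)$ by
\begin{gather*}
f(z^{-1}+qz)=\sum_{k\in\integers}\hat f(k)z^{-k},\qquad
\|f\|_\rho=\max_{|z|=\rho}\bigl|f(z^{-1}+qz)\bigr|,\\
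\nu_i(f)=\sum_{k\ge1}\hat f(k)u_i(k).
\end{gather*}
Then $\hat f(k)=0$ for $k>\deg f$, and Cauchy's estimate gives
$|\hat f(k)|\le\rho^k\|f\|_\rho$.

\begin{lemma}\label{le_expansion}
Let $r\in\naturals$ and $0<\rho<q^{-1/2}$. There is a $C$ such that for all
polynomials $f$ of degree at most $n^{1/2}/C$,
$$
\Lambda_n(f)=\sum_{i=1}^{r-1}\nu_i(f)/n^i
+O\bigl(n\|f\|_\rho+n^{-r}\|f\|_{1/(3q)}\bigr).
$$
\end{lemma}

\begin{proof}
Each SNBC walk in $G$ is the image of exactly one pattern under exactly one
injection. So $\Trace(H_G^k)$ is the sum of $\inj(S,G)$ over the patterns of
length $k$.

Call a step of $w$ a {\em coincidence} if it follows an unvisited edge to a
visited vertex; there are $\ord(S)+1$ such steps. Since $S$ is \'etale, a
pattern can be rebuilt step by step from the image of $w$ in $B$ and the times
and endpoints of its coincidences. Hence $O(k^{2r}q^k)$ patterns of length $k$
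have order less than $r$. Applying (A2) to these and (A1) to the rest, we get
\begin{equation}\label{eq_hashimoto}
\EE\bigl[\Trace(H_G^k)\bigr]=\sum_{i=0}^{r-1}u_i(k)/n^i
+O\bigl((2q)^k/n^r\bigr)\qquad(1\le k\le n^{1/2}/C).
\end{equation}

A pattern of order zero winds around a cycle whose length, $j$, divides $k$.
For each $j$ these patterns correspond bijectively to the SNBC walks of length
$j$ in $B$. Those with $j<k$ number $O(q^{k/2})$, and a cycle of length $k$
carries at most $2k$ patterns of length $k$. So (A3) shows that
\begin{equation}\label{eq_u_zero}
u_0(k)-\Trace(H_B^k)\quad\text{is of growth $q^{1/2}$.}
\end{equation}

The function $z^{-1}+qz$ is invariant under $z\mapsto1/(qz)$, so
$\hat f(-k)=q^k\hat f(k)$. Taking $z=1/\mu_+$, with $\mu_\pm$ as in
Lemma~\ref{le_ihara}, gives
$f(\lambda)=\hat f(0)+\sum_{k\ge1}\hat f(k)(\mu_+^k+\mu_-^k)$. Part~(2) of
that lemma, applied to $G$ and to $B$, therefore gives
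$$
\sum_{\lambda\ \mathrm{new}}f(\lambda)
=\sum_{k\ge1}\hat f(k)\bigl(\Trace(H_G^k)-\Trace(H_B^k)\bigr)
+O(n)\sum_{k\ge0}|\hat f(k)| .
$$
Now take expected values and substitute \eqref{eq_hashimoto}. By Cauchy's
estimate, the last sum and the terms \eqref{eq_u_zero} contribute
$O(n\|f\|_\rho)$, and the errors in \eqref{eq_hashimoto} contribute
$O(n^{-r}\|f\|_{1/(3q)})$.
\end{proof}

\subsection{The Test Polynomials}

Fix a transcendental number $\lambda_0$ with
$$
2q^{1/2}<\lambda_0<\min(d,\,2q^{1/2}+\epsilon).
$$
Recall that $\sqrt{1-x}=1-\sum_{j\ge1}\gamma_jx^j$ for $|x|\le1$, where
$\gamma_j>0$ and $\sum_j\gamma_j=1$. For $L\in\naturals$, define the following
polynomials in $\lambda$:
$$
s=(\lambda^2-\lambda_0^2)/d^2,\qquad \phi=1-s^2,\qquad
f_L=s+1-\sum_{j=1}^L\gamma_j\phi^j .
$$

\begin{lemma}\label{le_test}
The $f_L$ have the following properties.
\begin{enumerate}
\item On $[-d,d]$ we have $0\le s+|s|\le f_{L+1}\le f_L\le2$.
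\item We have $|f_L|\le4$ on the open set
$\Omega=\{\lambda\in\complex : |\phi|<1\}$, which contains
$[-d,d]\setminus\{\pm\lambda_0\}$.
\item There are positive $\rho<q^{-1/2}$, $\theta<1$, and $K$ such that
$\|f_L\|_\rho\le\theta^L$ and $\|f_L\|_{1/(3q)}\le K^L$ for all $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[-d,d]$ we have $-1<s<1$. So $0<\phi\le1$ there, with $\phi=1$ only at
$\pm\lambda_0$, and $f_L$ decreases to $s+\sqrt{1-\phi}=s+|s|$. This gives
(1). The bound $|f_L|\le|s|+1+\max(1,|\phi|)^L$, valid on all of $\complex$,
gives (2) and the existence of $K$.

On the open set where $|\phi|<1$ and $\operatorname{Re}s<0$ we have
$\sqrt{1-\phi}=-s$, and so
$$
|f_L|=\Bigl|\sum_{j>L}\gamma_j\phi^j\Bigr|\le|\phi|^L .
$$
This set contains $[-2q^{1/2},2q^{1/2}]$, which is the image of the circle
$|z|=q^{-1/2}$ under $z\mapsto z^{-1}+qz$. Hence it contains the image of a
circle of slightly smaller radius $\rho$, and we take $\theta=\|\phi\|_\rho$.
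\end{proof}

Let $R$ be any fixed polynomial that is positive on $[-d,d]$. By (1), the
$Rf_L$ are non-negative on $[-d,d]$, and bounded below by a positive constant
at the non-Alon eigenvalues. Hence
\begin{equation}\label{eq_majorant}
\EE\bigl[\NonAlon_B(G;\epsilon)\bigr]=O\bigl(\Lambda_n(Rf_L)\bigr).
\end{equation}
By (3) and Lemma~\ref{le_expansion}, for each $r$ there is a $C$ such that for
$L\le n^{1/2}/C$,
\begin{equation}\label{eq_master}
\Lambda_n(Rf_L)=\sum_{i=1}^{r-1}\nu_i(Rf_L)/n^i
+O\bigl(n\theta^L+K^L/n^r\bigr).
\end{equation}
It is essential that $\theta$ and $K$ depend on neither $r$ nor $R$.

\section{The Continuation Lemma}
\label{se_continuation}

In this section we use (A4) to locate the singularities of
$$
F_i(z)=\sum_{k\ge1}u_i(k)z^k
$$
in the disc $\DD=\{z\in\complex : |z|<q^{-1/2}\}$.

\begin{lemma}\label{le_continuation}
Each $F_i$ converges near $0$ and extends meromorphically to $\DD\setminus Z$,
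where $Z$ is closed in $\DD$ and consists of real algebraic numbers of absolute
value at least $1/q$. The extension has finitely many poles, and these are
algebraic numbers.
\end{lemma}

The proof takes up the three subsections below. We split $F_i$ into products
of two factors, and then continue each factor.

\subsection{Summing over a Homotopy Type}

Given a pattern $(S,w)$, root $S$ at the first vertex of $w$. Suppress every
other vertex that has degree two and no half-loop, by merging its two edges.
The result is a rooted, connected, pruned graph, $T$, of the same order as $S$
and with degrees at most $d$; we call it the {\em homotopy type} of the
pattern. By \eqref{eq_order}, $T$ has at most $2\ord(T)+1$ vertices. Since
$c_i(S)=0$ when $\ord(S)>i$, only finitely many $T$ contribute to $F_i$. So it
suffices to prove the lemma for the contribution of one $T$, which we now fix.

A pattern of homotopy type $T$ is described by a wording, $W$, of $T$ and an
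SNBC walk, $w'$, in $T$ that starts at the root and traverses every edge. Each
pattern has exactly $\#\Aut(T)$ such descriptions, since no nontrivial
automorphism of the rooted graph $T$ fixes $w'$. Conversely, each pair
$(W,w')$ describes such a pattern unless $\VLG(T,W)$ is not \'etale, and in
that case $c_i(\VLG(T,W))=0$. Hence, up to a constant factor, we may sum over
all pairs $(W,w')$.

Take a variable $x_e$ for each $e\in E_T$. Give a walk in $T$ the weight
$\prod_e x_e^{m(e)}$, where $m(e)$ counts its traversals of $e$ in either
direction. Let $X$ be the diagonal matrix indexed on $\Edir_T$ that has $x_e$
at each orientation of $e$. The total weight of the SNBC walks from the root
is
\begin{equation}\label{eq_U}
U(\mec x)=\sum_{e\in\Edir_T,\ te=\mathrm{root}}
\bigl((I-XH_T)^{-1}-I\bigr)_{e,e}\,.
\end{equation}
For $J\subset E_T$, consider those walks that traverse each edge of $J$ at
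least twice and each other edge exactly once. Their total weight has the form
$$
U_J(\mec x)\prod_{e\in J}x_e^2\prod_{e\notin J}x_e ,
$$
where $U_J$ is a power series in only the $x_e$ with $e\in J$.

If $k(e)$ is the length of $W(e)$, then the substitution $x_e=z^{k(e)}$, which
we write as $\mec x=z^{\mec k}$, turns the weight of $w'$ into $z$ raised to
the length of the pattern. Now split the walks $w'$ according to $J$, the
wordings into the types of (A4), and the polynomials there into monomials. We
find that the contribution of $T$ to $F_i$ is a finite linear combination of
formal power series
\begin{equation}\label{eq_two_factors}
\Biggl(\prod_{e\notin J}\ \sum_{k\ge1}\alpha_e(k)z^k\Biggr)
\Biggl(\sum_{\mec k\in\naturals^J}U_J(z^{\mec k})
\prod_{e\in J}\alpha_e\bigl(k(e)\bigr)z^{2k(e)}\Biggr).
\end{equation}
Here $\alpha_e(k)$ is the sum, over the words of length $k$ in a regular
language $\cR(e)$, of a fixed monomial in the letter counts. These words are
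non-backtracking walks in $B$, so $\alpha_e$ is of growth $q$. If $e$ is a
half-loop then $\alpha_e(k)=0$ for $k>1$, and we omit these terms.

\subsection{The Edges Traversed Once}

Take a deterministic finite automaton for $\cR(e)$. For each letter $\ell$,
let $M_\ell$ be its transition matrix and $y_\ell$ a variable. The generating
function of $\cR(e)$ by letter counts is a sum of entries of
$(I-\sum_\ell y_\ell M_\ell)^{-1}$. We obtain $\sum_k\alpha_e(k)z^k$ from it by
applying operators $y_\ell\,\partial/\partial y_\ell$ and then setting all
$y_\ell=z$. Hence the first factor of \eqref{eq_two_factors} is a rational
function whose denominator is an integer polynomial with constant term $1$.
In particular its poles are algebraic and nonzero.

\subsection{The Edges Traversed at Least Twice}

Let $\cK$ be the set of maps $\mec k\colon E_T\to\naturals\cup\{\infty\}$ that
take each half-loop to $1$ or $\infty$. We view $\naturals\cup\{\infty\}$ as
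the one-point compactification of $\naturals$, and set $z^\infty=0$. Then
$\cK$ is compact, and $(z,\mec k)\mapsto z^{\mec k}$ is continuous on
$\DD\times\cK$. Let
$$
\Delta(\mec x)=\det(I-XH_T),\qquad
Z=\{z\in\DD : \Delta(z^{\mec k})=0\text{ for some }\mec k\in\cK\}.
$$
Since $\cK$ is compact, $Z$ is closed in $\DD$. Each $\Delta(z^{\mec k})$ is
an integer polynomial in $z$ with constant term $1$, so $Z$ consists of
nonzero algebraic numbers.

Let $z\in Z$, and take $\mec k\in\cK$ and $\psi\ne0$ with $\psi=XH_T\psi$ at
$\mec x=z^{\mec k}$. Then $\psi$ vanishes on the edges with $k(e)=\infty$.
Delete these edges from $T$, and subdivide each other edge $e$ into $k(e)$
edges. This gives a graph $S$ with degrees at most $d$. For each remaining
directed edge $e$, give its $j$-th piece the value $z^{1-j}\psi(e)$. The
resulting vector $\tilde\psi\ne0$ satisfies $\tilde\psi=zH_S\tilde\psi$: at
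the last piece of $e$ this is the equation
$\psi(e)=z^{k(e)}(H_T\psi)(e)$, and at the other pieces it is immediate. So
$1/z$ is an eigenvalue of $H_S$, and Lemma~\ref{le_ihara}(1) shows that $z$ is
real and $|z|\ge1/q$. Hence $Z$ is as in Lemma~\ref{le_continuation}.

It remains to show that the second factor of \eqref{eq_two_factors} is
holomorphic on $\DD\setminus Z$. Let $\cA$ be the set of fractions $P/Q$ where
$P$ is a polynomial in $\mec x$, and $Q$ is a product of polynomials each
obtained from $\Delta$ by setting some (possibly none) of the variables to
zero. By \eqref{eq_U} and Cramer's rule, $U\in\cA$. The operators
$$
\sigma_eV=V|_{x_e=0},\qquad \delta_eV=(V-\sigma_eV)/x_e
$$
preserve $\cA$, since $x_e$ divides $P\,\sigma_eQ-Q\,\sigma_eP$. Therefore
$$
U_J=\Bigl(\prod_{e\in J}\delta_e^2\prod_{e\notin J}\sigma_e\delta_e\Bigr)U
\ \in\ \cA .
$$
Setting $x_e=0$ amounts to setting $k(e)=\infty$. So the denominator of
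$U_J(z^{\mec k})$ does not vanish on $(\DD\setminus Z)\times\cK$, and
$U_J(z^{\mec k})$ is continuous there. It is therefore bounded, uniformly in
$\mec k$, for $z$ in any compact subset of $\DD\setminus Z$. On such a subset
$q|z|^2$ is at most a constant less than $1$, while each $\alpha_e$ is of
growth $q$. Hence the second factor of \eqref{eq_two_factors} converges
locally uniformly on $\DD\setminus Z$, which is a neighbourhood of $0$. This
proves Lemma~\ref{le_continuation}.\qed

\section{The Proof of the Relativized Alon Conjecture for Algebraic Models}
\label{se_proof}

In this section we turn Lemma~\ref{le_continuation} into a bound on the
coefficients in \eqref{eq_master}.

\begin{lemma}\label{le_bounded}
For each $r$ there is a polynomial $R$, positive on $[-d,d]$, such that
$\nu_i(Rf_L)$ is bounded independently of $L$ for $1\le i<r$.
\end{lemma}

\begin{proof}
For any polynomial $f$, $\nu_i(f)$ is the constant term of the Laurent series
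of $f(z^{-1}+qz)F_i(z)$ at $0$. The substitution $\lambda=z^{-1}+qz$ maps
$\DD\setminus\{0\}$ conformally onto
$\complex\setminus[-2q^{1/2},2q^{1/2}]$, and gives
\begin{equation}\label{eq_contour}
\nu_i(f)=\frac1{2\pi\sqrt{-1}}\oint f(\lambda)\Phi_i(\lambda)\,d\lambda,
\qquad\text{where}\quad\Phi_i(\lambda)=\frac{zF_i(z)}{1-qz^2},
\end{equation}
and where the contour is a large, positively oriented ellipse.

The substitution takes algebraic numbers to algebraic numbers, and takes the
set $Z$ of Lemma~\ref{le_continuation} into $[-d,d]$. Since $\lambda_0$ is
transcendental and exceeds $2q^{1/2}$, that lemma gives a compact set
$$
\Sigma\subset[-d,d]\setminus\{\pm\lambda_0\}
$$
outside of which $\Phi_1,\ldots,\Phi_{r-1}$ are holomorphic, except for
finitely many poles $\beta\notin[-d,d]$. Let $R$ be the product of
$(\lambda-\beta)(\lambda-\bar\beta)$ over these poles, with multiplicity. Then
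$R>0$ on $[-d,d]$, and each $R\Phi_i$ is holomorphic on
$\complex\setminus\Sigma$.

The open set $\Omega$ of Lemma~\ref{le_test}(2) contains $\Sigma$. So there is
a finite union, $\Gamma$, of closed polygonal curves in
$\Omega\setminus\Sigma$ that winds once about each point of $\Sigma$. For
$f=Rf_L$, Cauchy's theorem lets us take $\Gamma$ as the contour in
\eqref{eq_contour}. The lemma follows, since $\Gamma$ is independent of $L$
and $|f_L|\le4$ on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $L=\lceil2\log n/\log(1/\theta)\rceil$, so that $n\theta^L\le1/n$. Then
$K^L$ is bounded by a fixed power of $n$, so we may fix $r$ with
$K^L/n^r=O(1/n)$. For this $r$, take $R$ as in Lemma~\ref{le_bounded}. For
large $n$, \eqref{eq_master} applies and gives $\Lambda_n(Rf_L)=O(1/n)$. Now
apply \eqref{eq_majorant}.
\end{proof}

\section{A Shortcut for Models with No Large Gaps}
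\label{se_shortcut}

In this section we deduce Theorem~\ref{th_no_gaps} directly from
Section~\ref{se_trace}, with $R=1$.

\subsection{Proof of Theorem~\ref{th_no_gaps}}

Let $m=m_L=\theta^{-L/9}$, and fix $r\ge3$ such that $K^L\le m^{r-2}$ for all
$L$. Let $p_L(x)=\sum_{i=1}^{r-1}\nu_i(f_L)x^i$. For $L$ large and $n\ge m$,
\eqref{eq_master} gives
\begin{equation}\label{eq_p_L}
\Lambda_n(f_L)=p_L(1/n)+O(n/m^9+1/n^2).
\end{equation}

We first use \eqref{eq_p_L} with $n$ proportional to $m$. For $0\le j<r$,
choose $n_j\in N$ between $(2\kappa)^jm$ and $\kappa(2\kappa)^jm$.
Lemma~\ref{le_test}(1) gives the trivial bound
$0\le\Lambda_n(f_L)\le2n\,\#V_B$. Hence the polynomial $y\mapsto p_L(y/m)$,
whose degree is less than $r$, is $O(m)$ at the $r$ points $m/n_j$. These
points lie in $[0,1]$ and are at least $(2\kappa)^{-r}$ apart. By Lagrange
interpolation the coefficients of this polynomial are $O(m)$, i.e.,
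$$
\nu_i(f_L)=O(m^{i+1})\qquad(1\le i<r).
$$

Next we use \eqref{eq_p_L} with $n$ in the interval
$I_L=[m_L^4,\kappa m_{L+1}^4]$, so that $n$ is proportional to $m^4$. The
bounds just obtained for $i\ge2$ give
\begin{equation}\label{eq_first_order}
n\Lambda_n(f_L)=\nu_1(f_L)+O(m^3/n+n^2/m^9)=\nu_1(f_L)+O(1/m_L).
\end{equation}
Some $n\in N$ lies in both $I_L$ and $I_{L+1}$, and
$\Lambda_n(f_{L+1})\le\Lambda_n(f_L)$ by Lemma~\ref{le_test}(1). Therefore
$$
\nu_1(f_{L+1})\le\nu_1(f_L)+O(1/m_L).
$$
Since $\sum_L1/m_L$ converges, the $\nu_1(f_L)$ are bounded above. Every large
$n$ lies in some $I_L$, so \eqref{eq_first_order} and \eqref{eq_majorant}
prove the theorem.\qed

\subsection{The Permutation Model}

For comparison with \cite{cgtv}, we recall from \cite{broder,friedman91} why
(A1)--(A3) hold in the permutation model. Here $N=\naturals$, $B$ has no
half-loops, and each edge of $B$ is lifted by an independent, uniformly chosen
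permutation.

Lift an SNBC walk of length $k$ in $B$ from one of the $n$ possible starting
vertices, revealing values of the permutations as they are needed. Each step
is a coincidence with conditional probability at most $k/(n-k)$, and order at
least $r$ requires $r+1$ coincidences. So the expected number in (A1) is at
most
$$
\Trace(H_B^k)\,n\binom{k}{r+1}\Bigl(\frac{k}{n-k}\Bigr)^{r+1}
=O\bigl(k^{2r+2}q^k/n^r\bigr).
$$

If $S$ is pruned and \'etale, with $a(e)$ edges over $e\in E_B$ and $b(v)$
vertices over $v\in V_B$, then for $n\ge\#E_S$ and $x=1/n$,
$$
\EE[\inj(S,G)]=x^{\ord(S)}\,
\frac{\prod_v\prod_{0\le j<b(v)}(1-jx)}{\prod_e\prod_{0\le j<a(e)}(1-jx)} .
$$
The fraction equals $1$ at $x=0$, which gives (A3). It is holomorphic and
bounded by an absolute constant for complex $|x|\le(\#E_S)^{-2}/2$, so Cauchy's
estimate gives (A2) with $g(k)=O(k^{2r})$.

Hence Sections~\ref{se_trace} and~\ref{se_shortcut} alone give a complete
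proof for uniformly random covers of a regular graph. When $B$ has one vertex,
this proves Alon's conjecture for the permutation model, first established in
\cite{friedman_alon}.

\end{document}
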